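# The exact onset of Dirac synchronization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dirac synchronization couples phases on the nodes and links of a network through adaptive phase lags. Its phase diagram on the fully connected network rests on approximations. These predict that incoherence becomes unstable at coupling $\sigma=2.14623$, that coherence vanishes continuously at $1.66229$, and that an infinite network has no stationary coherent state. Here we analyse the mean-field equations without a closure approximation and revise all three predictions. We derive an exact equation for the instability threshold and prove that it has a single solution $\sigma_c^\star$, which lies in $(1.6,2)$. Evaluating the equation gives $\sigma_c^\star\approx1.8$. Stationary coherent states exist for every $\sigma>\sigma_c^\star$, and they meet the incoherent state only at $\sigma_c^\star$. For strong phase lags we prove that coherence coexists with linearly stable incoherence and cannot disappear continuously.

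## I. Introduction

The onset of synchronization is one of the few collective transitions that can be located exactly. In the Kuramoto model [1], a small order parameter obeys a Volterra equation whose characteristic roots give the critical coupling [2–4]. The onset has also been analysed for oscillators with inertia [5,6].

Phases can be assigned to links as well as nodes [7], and the topological Dirac operator [8] lets the two kinds of signal interact. Calmon, Restrepo, Torres and Bianconi [9] used it to define Dirac synchronization and proposed a phase diagram for the fully connected network. Calmon, Krishnagopal and Bianconi [10] extended the model to arbitrary networks. They also introduced a lag strength $z$, and reported that the backward transition becomes discontinuous as $z$ grows. Later work placed the model in a wider family [11] and studied global synchronization under Dirac coupling [12]. To our knowledge, the approximate thresholds of Refs. [9,10] are the only ones available for this model.

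Here we determine the onset exactly. We borrow the Volterra method from Refs. [2–4] and the self-consistency method from Ref. [1]. The new ingredients are the response kernel of the coupled phases and an estimate that controls their infinitely many resonances.

## II. Results and Discussion

### A. Motivation and main results

Each node carries two phases, $\alpha$ and $\beta$. The analysis of Ref. [9] uses a product form of the Ott–Antonsen ansatz [13], neglects fluctuations of $\beta$, and sets the mean of $\sin\beta$ to zero when $\beta$ drifts. However, a weak mean field displaces $\beta$, and this acts back on $\alpha$ at first order. A drifting $\beta$ also rotates unevenly, so it shifts the frequency of $\alpha$ and creates harmonics. All of these effects change the threshold.

Keeping them gives three results. Theorem 1 is the exact threshold for the model of Ref. [9]. Theorem 2 shows that stationary coherent states exist and identifies where they branch from incoherence. Theorem 3 establishes a discontinuous transition for strong lags.

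### B. Dirac synchronization on a fully connected network

Let $\theta$ be the phase of a node and $\psi$ the projection of the link phases onto it. For an infinite network, in the frame of the mean node frequency,
$$\dot\theta=\omega+h,\qquad \dot\psi=\hat\omega+\sigma\sin\beta-\sigma Y,\qquad \alpha=\theta+\tfrac z2\psi,\qquad \beta=z\theta-\psi .$$
Here $h=\sigma\,\mathrm{Im}(Xe^{-i\alpha})$, $X=\mathbb E e^{i\alpha}$, $Y=\mathbb E\sin\beta$, and $\mathbb E$ averages over the population. The frequencies $\omega,\hat\omega$ are independent standard Gaussians.

The model of Ref. [9] is $z=1$, where $X=X_\alpha$ and $Y=\mathrm{Im}X_\beta$. General $z>0$ gives the family of Ref. [10], in a different normalization. With $\kappa=1+z^2/2$ and $\nu=z\omega-\hat\omega$,
$$\dot\alpha=\kappa(\omega+h)-\tfrac z2\dot\beta,\qquad \dot\beta=\nu+\sigma Y-\sigma\sin\beta+zh. \tag{1}$$
All our results concern this mean-field system. A state assigns a probability measure on the $(\alpha,\beta)$ torus to each frequency pair, and $\langle\cdot\rangle$ denotes the average over that measure.

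In the *incoherent state*, $X=Y=0$ and $\alpha$ is uniform and independent of $\beta$. There are two kinds of node:

- *Locked* nodes have $|\nu|<\sigma$. They sit at $\beta=\arcsin(\nu/\sigma)$ and relax at rate $\gamma=\sqrt{\sigma^2-\nu^2}$.
- *Drifting* nodes have $|\nu|>\sigma$. Their $\beta$ has density proportional to $1/|\nu-\sigma\sin\beta|$ and rotates at frequency $\Omega=\sqrt{\nu^2-\sigma^2}$.

We write $\mathbb E_l$ and $\mathbb E_d$ for the expectation restricted to each kind, without renormalization.

A *rotating state* has $X=Re^{i\Omega_Et}$, constant $Y$, and a stationary distribution of $(\alpha-\Omega_Et,\beta)$. It is *stationary* if $\Omega_E=0$ and *coherent* if $R>0$. We call it *regular* if almost no node lies in an ergodic component with a positive Lyapunov exponent. This extends Kuramoto's rule of placing oscillators at their stable equilibria.

### C. Phase diagram of Dirac synchronization

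Section D shows that small perturbations of $X$ and $Y$ obey separate Volterra equations, with characteristic functions $1-\frac\sigma2\hat K(\lambda)$ and $1-\hat M(\lambda)$. Hats on kernels denote Laplace transforms. Incoherence is *linearly stable* if neither function vanishes in $\mathrm{Re}\,\lambda\ge0$. It is *unstable* if one vanishes in $\mathrm{Re}\,\lambda>0$.

For $z=1$ we find
$$\Lambda(\sigma):=\hat K(0)=\frac23\int_{-\infty}^\infty e^{-x^2}I(x)\,dx,\qquad x=\nu/2, \tag{2}$$
where $I$ is even and
$$I(x)=\begin{cases}\frac32e^{-x^2}-\frac12\mathrm{Re}\,W(x+i\eta),&0\le x<\sigma/2,\\[2pt] \sum_{n\in\mathbb Z}\Big[c_n^2+\frac{\sigma}{2\Omega}c_n(c_{n+1}-c_{n-1})\Big]e^{-x_n^2},&x>\sigma/2.\end{cases} \tag{3}$$
Here $W(\zeta)=e^{-\zeta^2}\mathrm{erfc}(-i\zeta)$, $\eta=2\gamma/3$, $x_n=x-(2n+1)\Omega/3$, and
$$c_n=\sum_{j\ge0}\binom{1/2}{j}\binom{-1/2}{j+n}\rho^{2j+n},\qquad \rho=\frac{\nu-\Omega}{\sigma}.$$

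**Theorem 1.** *Let $z=1$. The equation $\sigma\Lambda(\sigma)=2$ has exactly one positive solution $\sigma_c^\star$, and $1.6<\sigma_c^\star<2$. Incoherence is linearly stable for $\sigma<\sigma_c^\star$ and unstable for $\sigma>\sigma_c^\star$. For $\sigma\le2$, the only characteristic root on the imaginary axis is $\lambda=0$, at $\sigma=\sigma_c^\star$.*

The threshold therefore exceeds Kuramoto's value $1.5958$, and it is not $2.14623$.

A quadrature by hand at $\sigma=1.8$ gives $0.979$ from locked nodes and $0.129$ from drifting nodes. Hence $\sigma\Lambda\approx1.995$ there, and $\sigma_c^\star\approx1.8$. This estimate is not used in any proof.

The finite-size fits of Ref. [9], evaluated at $20\,000$ nodes, put the jump near $1.94$ for their faster sweep and near $1.87$ for their slower one. This is consistent with a delayed passage through a threshold near $1.8$.

**Theorem 2.** *Let $z>0$.*

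*(a) Suppose that a sequence of regular coherent rotating states has $R\to0$, while its couplings tend to $\sigma>0$ and its frequencies tend to $\Omega_E$. Then $\sigma\hat K(i\Omega_E)=2$.*

*(b) If $\sigma\hat K(0)>2$, a regular stationary coherent state exists.*

*(c) For $z=1$, such states exist for every $\sigma>\sigma_c^\star$. There are also such states with $R\to0$ and $\sigma\to\sigma_c^\star$.*

Thus stationary coherence survives the infinite-size limit. Moreover, a continuous transition of regular stationary or rotating states can occur only where incoherence has a marginal mode. A continuous backward transition strictly below the forward instability, as proposed in Ref. [9], is impossible for these states.

**Theorem 3.** *Let $z\ge38$, and let $\sigma_z>3$ solve $\sqrt{\pi/2}\,\sigma(1+\sigma^2)=z$. Incoherence is linearly stable for $\sigma<\sigma_z$, while a regular stationary state with $R>0.69$ exists for every $\sigma\ge3$. On each compact subinterval of $(0,\sigma_z)$, the amplitudes of regular stationary coherent states are bounded away from zero.*

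The coexistence interval $[3,\sigma_z)$ widens without bound as $z\to\infty$.

### D. Theoretical treatment of Dirac synchronization

#### 1. The linear response of the incoherent phase

Let $\beta_t$ be the unperturbed motion and $J_t=\partial\beta_t/\partial\beta_0$. Displace the initial phases slightly. Apart from terms that transport this displacement, Eq. (1) gives
$$\delta\beta(t)=\int_0^t\frac{\partial\beta_t}{\partial\beta_s}\,[zh(s)+\sigma\,\delta Y(s)]\,ds,\qquad \delta\alpha(t)=\kappa\int_0^th\,ds-\frac z2\delta\beta(t),$$
where $h=\sigma\,\mathrm{Im}(\delta X e^{-i\alpha})$.

Insert these in $\delta X=i\,\mathbb E[e^{i\alpha}\delta\alpha]$ and $\delta Y=\mathbb E[\cos\beta\,\delta\beta]$. Since $\alpha$ is uniform, the cross terms and the terms in $\overline{\delta X}$ vanish. Hence
$$\delta X=f_X+\tfrac\sigma2K*\delta X,\qquad \delta Y=f_Y+M*\delta Y,$$
where $f_X,f_Y$ come from the transported displacement and
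$$K(t)=\mathbb E[e^{i\kappa\omega t}k_\nu(t)],\qquad k_\nu(t)=\big\langle e^{-iz(\beta_t-\beta_0)/2}\,[\kappa-(\kappa-1)J_t]\big\rangle,\qquad M(t)=\sigma\,\mathbb E[J_t\cos\beta_t]. \tag{4}$$
The symmetry that reverses all phases and frequencies makes $K$ real. Conditioning on $\nu$ gives
$$\mathbb E[e^{i\kappa\omega t}\mid\nu]=\exp\Big(\frac{i\kappa z\nu t-\kappa^2t^2/2}{1+z^2}\Big). \tag{5}$$

For locked nodes, $k_\nu=\kappa-(\kappa-1)e^{-\gamma t}$. For drifting nodes, the Methods show that $|k_\nu|\le1+z^2\sigma^2t^2/8$. They also show that $M$ is integrable and that $1-\hat M$ has no zero in $\mathrm{Re}\,\lambda\ge0$, for any $\sigma$ and $z$. Only $K$ can therefore cause an instability.

By the Paley–Wiener theorem [14], an integrable kernel with no characteristic root in $\mathrm{Re}\,\lambda\ge0$ has an integrable resolvent. In the stable case, the order parameters thus decay whenever $f_X,f_Y$ do. Theorem 1 is proved in the Methods.

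#### 2. The stationary and rotating phases

Put $r=\sigma R$ and $w=\kappa\omega-\Omega_E$, and absorb $\sigma Y$ into $\nu$. In the rotating frame each node follows the torus flow
$$\dot\alpha=w+\kappa h-\tfrac z2\dot\beta,\qquad \dot\beta=\nu-\sigma\sin\beta+zh,\qquad h=-r\sin\alpha. \tag{6}$$
Its divergence is $-r\cos\alpha-\sigma\cos\beta$. The mean divergence of an ergodic measure is the sum of its Lyapunov exponents, so it is nonpositive for a regular one. The following estimate is proved in the Methods.

**Lemma 1.** *For any measurable choice of regular invariant measures of Eq. (6),*
$$\mathbb E\langle e^{i\alpha}\rangle=\frac r2\int_0^\infty\mathbb E[e^{iwt}k_\nu(t)]\,dt+O\Big(\frac r{\log(1/r)}\Big)\qquad(r\to0).$$
*The error is uniform in the choice, for bounded $Y,\Omega_E$ and for $\sigma$ in a compact subset of $(0,\infty)$.*

*Proof of Theorem 2(a).* Self-consistency gives $\mathbb E\langle h\rangle=0$ and $\mathbb E\langle\dot\beta\rangle=0$. Let $\varpi(\nu)=\mathrm{sgn}(\nu)\sqrt{(\nu^2-\sigma^2)_+}$. Comparison of scalar equations gives
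$$\varpi(\nu-zr)\le\langle\dot\beta\rangle\le\varpi(\nu+zr). \tag{7}$$
Thus $\mathbb E\varpi(\nu)\to0$. This expectation is odd and strictly increasing in $Y$, so $Y\to0$.

Now divide $r/\sigma=\mathbb E\langle e^{i\alpha}\rangle$ by $r$ and apply Lemma 1. By Eq. (5) and dominated convergence, the integral there tends to $\hat K(i\Omega_E)$. ∎

*Proof of Theorem 2(b) and (c).* Set $Y=\Omega_E=0$. If $|\omega|<r$ and $|\hat\omega|<\sigma$, choose the equilibrium
$$\alpha=\arcsin(\omega/r),\qquad\beta=-\arcsin(\hat\omega/\sigma).$$
It is a sink, since the Jacobian has negative trace and determinant $\kappa r\sigma\cos\alpha\cos\beta>0$.

If $|\omega|>r$ or $|\hat\omega|>\sigma$, there is no equilibrium. A smooth torus flow without equilibria is either uniquely ergodic or has all its ergodic measures on closed orbits [15]. Our flow is reversible under $(\alpha,\beta,t)\mapsto(\pi-\alpha,\pi-\beta,-t)$, which changes the sign of the divergence. So regular measures exist, and a measure is regular exactly when it gives no mass to hyperbolic repelling cycles.

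These measures form a convex set. They are also closed under weak limits with varying parameters. Indeed, a hyperbolic repelling cycle persists and has a fixed neighbourhood containing no other recurrent points. That neighbourhood has zero mass for all nearby regular measures, and hence in the limit.

The maximum of $\langle\cos\alpha\rangle$ over the allowed measures is therefore upper semicontinuous in the parameters, and the minimum is lower semicontinuous. Let $F_\pm(r,\sigma)$ be their expectations. They have the same semicontinuity by Fatou's lemma, because the boundary frequencies form a null set.

Measurable selection and convex combination realize every value in $[F_-,F_+]$. Choosing mirror-image measures for opposite frequencies ensures $\mathbb E\langle\sin\alpha\rangle=\mathbb E\langle\sin\beta\rangle=0$. We thus obtain a stationary state whenever
$$\sigma F_-\le r\le\sigma F_+. \tag{8}$$

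Suppose that $\sigma F_-(r_1,\sigma)>r_1$. Let $r$ be the largest point of $[r_1,\sigma]$ at which $\sigma F_+\ge r$. Semicontinuity and $F_-\le1$ give Eq. (8) at this point. By Lemma 1, a suitable small $r_1$ exists whenever $\sigma\hat K(0)>2$. This proves (b), and with Theorem 1 the first part of (c).

For the second part, fix a small $\delta>0$. For all small $r$, Lemma 1 gives $\sigma F_+<r$ at $\sigma_c^\star-\delta$ and $\sigma F_->r$ at $\sigma_c^\star+\delta$. The same intermediate-value argument, now in $\sigma$, gives Eq. (8) between them. ∎

*Proof of Theorem 3.* The equilibria above satisfy $\cos\alpha\ge1-\omega^2/r^2$, and all other nodes satisfy $\cos\alpha\ge-1$. For $r\ge2$ and $\sigma\ge3$,
$$F_-\ge1-\tfrac14-\mathbb P(|\omega|>2)-2\,\mathbb P(|\hat\omega|>3)>0.69.$$
Taking $r_1=2$ gives the coherent state.

Next, $\kappa^2/(1+z^2)\ge z^2/4$ and $\mathbb E_l\gamma\le\sqrt{\pi/2}\,\sigma^2/(2z)$. Therefore
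$$\int_0^\infty|K|\,dt\le\int_0^\infty e^{-z^2t^2/8}\Big(1+\frac{z^2t}2\mathbb E_l\gamma+\frac{z^2\sigma^2t^2}8\Big)dt\le\sqrt{\frac\pi2}\,\frac{2(1+\sigma^2)}z .$$
For $\sigma<\sigma_z$ this gives $\sigma|\hat K|<2$ throughout $\mathrm{Re}\,\lambda\ge0$, which proves stability. The last assertion follows from Theorem 2(a). ∎

## III. Conclusions

The onset of Dirac synchronization is set by one exact equation, $\sigma\Lambda(\sigma)=2$. Its solution is both the point where incoherence becomes unstable and the only point where regular stationary coherence can emerge from it. The instability is not oscillatory, and the infinite network has stationary coherent states at every larger coupling.

Several questions remain open. We have not proved that the transition is discontinuous at $z=1$, which would require the response beyond Lemma 1. Our stability results are linear, and we have not shown that the coherent states attract nearby states. Nor do we exclude time-dependent coherent states, such as the rhythms observed in finite networks [9,10].

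## METHODS

### The response of a drifting node

By symmetry take $\nu>\sigma$. Define an angle $\vartheta$ by
$$e^{i(\beta-\pi/2)}=\frac{e^{i\vartheta}+\rho}{1+\rho e^{i\vartheta}}.$$
In the incoherent state $\vartheta$ is uniform and $\dot\vartheta=\Omega$. The velocity of $\beta$ is
$$v=\nu-\sigma\sin\beta=\frac{\Omega^2}{\nu+\sigma\cos\vartheta},\qquad\langle v\rangle=\Omega,\qquad\langle v^2\rangle=\nu\Omega .$$

Let $u=\Omega t/2$, and let $\vartheta$ be the angle at time $t/2$. Then $\Delta:=\beta_t-\beta_0=\beta(\vartheta+u)-\beta(\vartheta-u)$ and $J_t=v(\vartheta+u)/v(\vartheta-u)$. The reflection $\vartheta\mapsto-\vartheta$ preserves $\Delta$ and inverts $J_t$. Hence
$$k_\nu=\langle e^{-iz\Delta/2}(1-z^2\mathcal E)\rangle,\qquad \mathcal E=\frac{J_t+J_t^{-1}-2}4=\frac{\sigma\sin u\sin\vartheta}{2\Omega}\,\partial_\vartheta\Delta\ \ge0. \tag{9}$$
Direct integration gives $\langle J_t\rangle=1+2(\nu/\Omega-1)\sin^2u$. With $P=\Omega(\nu-\Omega)\le\sigma^2/2$, it follows that
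$$\langle\mathcal E\rangle=\frac{\nu-\Omega}\Omega\sin^2u\le\frac{Pt^2}4\le\frac{\sigma^2t^2}8. \tag{10}$$
This is the bound on $k_\nu$ used above.

For $z=1$, integrating Eq. (9) by parts gives
$$k_\nu=\big\langle e^{-i\Delta/2}\,[1+i(\sigma/\Omega)\sin u\cos\vartheta]\big\rangle .$$
The binomial series gives $e^{i(\beta-\pi/2)/2}=\sum_nc_ne^{i(n+1/2)\vartheta}$. Therefore
$$k_\nu=\sum_n\Big[c_n^2+\frac\sigma{2\Omega}c_n(c_{n+1}-c_{n-1})\Big]e^{-i(2n+1)u}.$$
Integrating this and the locked kernel against Eq. (5) yields Eqs. (2) and (3).

### Stability of the link order parameter

We have $\sigma J_t\cos\beta_t=-\dot J_t$, so
$$M(t)=\mathbb E_l[\gamma e^{-\gamma t}]-\mathbb E_d[(|\nu|-\Omega)\sin\Omega t].$$
The first term is integrable. The second is the sine transform of a smooth, rapidly decaying function of $\Omega$ that vanishes at zero, so it is $O(t^{-2})$. Also,
$$\hat M(0)=\mathbb E_l1-\mathbb E_d[(|\nu|-\Omega)/\Omega]<1 .$$

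Let $g$ be the density of $\nu$. For $y>0$ put $\nu_y=\sqrt{\sigma^2+y^2}$. Fourier inversion shows that the drifting nodes contribute $\pi y\,g(\nu_y)(1-y/\nu_y)$ to $\mathrm{Im}\,\hat M(iy)$. Since $\int_{-\sigma}^\sigma\gamma(\gamma^2+y^2)^{-1}d\nu=\pi(1-y/\nu_y)$,
$$\mathrm{Im}\,\hat M(iy)=-y\int_{-\sigma}^\sigma\frac{\gamma\,[g(\nu)-g(\nu_y)]}{\gamma^2+y^2}\,d\nu<0 .$$
The curve $\hat M(iy)$ never meets $[1,\infty)$. By the argument principle, $1-\hat M$ has no zero in $\mathrm{Re}\,\lambda\ge0$.

### The onset of the instability of the incoherent phase

We now prove Theorem 1. All decimal constants are rounded values or maxima of explicit functions of one variable. Write
$$\tau=\tfrac34t,\qquad G(x)=e^{-x^2},\qquad C_0=\tfrac23\sqrt\pi,\qquad p=\mathrm{erfc}(\sigma/2),\qquad \mathcal N[f]=\frac2{\sqrt\pi}\int_0^\infty e^{-\tau^2}f\,d\tau .$$
Here $p$ is the drifting fraction, and $\sigma p\le0.481$ for all $\sigma$.

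Let $j=\mathrm{Re}(e^{3i\nu t/4}k_\nu)$. Then $K=e^{-\tau^2}\mathbb Ej$, $I=\mathcal N[j]$ and $\Lambda=C_0\mathbb EI$. For locked and drifting nodes respectively,
$$j=\Big(\frac32-\frac{e^{-2\eta\tau}}2\Big)\cos2x\tau,\qquad j=\sum_nc_n^2\cos2x_n\tau-\Big\langle\mathcal E\cos\Big(\frac{3\nu t}4-\frac\Delta2\Big)\Big\rangle. \tag{11}$$

By Parseval's identity and the moments of $v$, the weights $c_n^2$ sum to one. Under these weights $x_n$ has mean $x_0\ge\sqrt5\,\sigma/6$, variance $P/9$, and second moment $x^2-2\nu\Omega/9$.

By Eq. (10), $\mathcal N\langle\mathcal E\rangle$ is at most $\sigma^2/9$, and also at most
$$\varepsilon(\sigma)=\max_{\Omega>0}\frac{(\sqrt{\sigma^2+\Omega^2}-\Omega)(1-e^{-4\Omega^2/9})}{2\Omega}.$$
This function is increasing. We have $\varepsilon(1.6)<0.160$, $\varepsilon(2.1)<0.241$ and $\varepsilon(2.4)<0.293$, with maxima near $\Omega=1.05$, $1.15$ and $1.2$.

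For drifting nodes, Jensen's inequality and Taylor's theorem with $G''<0.9$ now give
$$e^{-x^2+2|\nu|\Omega/9}-\varepsilon(\sigma)\le I\le e^{-5\sigma^2/36}+\frac{\sigma^2}{40}+\varepsilon(\sigma),\qquad I\ge-\frac{\sigma^2}9. \tag{12}$$

**Step 1: $\sigma\Lambda<2$ for $\sigma\le1.6$.** The Poisson formula reads
$$\mathrm{Re}\,W(x+i\eta)=\frac\eta\pi\int\frac{e^{-(s-x)^2}}{s^2+\eta^2}\,ds .$$
Symmetrizing in $s$ shows that this is at least $G(x)W(i\eta)\ge G(x)W(2i\sigma/3)$. Locked nodes therefore contribute to $\Lambda$ at most
$$\sqrt{\pi/2}\;\mathrm{erf}(\sigma/\sqrt2)\,\big[1-\tfrac13W(2i\sigma/3)\big]<0.964 .$$
Thus $\sigma\Lambda\le B(\sigma):=\sigma(0.964+C_0pH)$, where $H=e^{-5\sigma^2/36}+\sigma^2/40+0.16$.

We have $H\le1.16$, $H'\ge-0.32$ and $\sigma p'\ge-0.484$. Hence
$$B'\ge0.964-C_0(1.16\cdot0.484+0.481\cdot0.32)>0 .$$
Finally, $B(1.6)<1.995$.

**Step 2: $\sigma\Lambda>2$ for $\sigma\ge2$.** Using $G(s)\le1/(1+s^2)$ in the Poisson formula gives
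$$\mathrm{Re}\,W\le\frac{1+\eta}{(1+\eta)^2+x^2}=\frac12-\frac{\eta^2+x^2-1}{2[(1+\eta)^2+x^2]}.$$
For locked nodes $x^2+9\eta^2/16\ge1$, so this is at most $1/2$. For $|x|\le1$ the bound decreases in $\eta$, and we may set $\eta=\frac43\sqrt{1-x^2}$. The last bracket is then at most $49/9$. Altogether,
$$\mathrm{Re}\,W\le\tfrac12-\tfrac1{14}(1-x^2)_+ .$$
Locked nodes thus contribute at least
$$\sqrt{\pi/2}\;\mathrm{erf}(\sigma/\sqrt2)-\tfrac14C_0\,\mathrm{erf}(\sigma/2)+\tfrac1{28}C_0\,\mathbb E(1-x^2)_+>0.973 .$$
Indeed, this expression rises from $0.9738$ at $\sigma=2$ and then falls to its limit $0.984$.

By Eq. (12) and Jensen's inequality, drifting nodes contribute at least $C_0p\,[e^{-\mu}-\varepsilon(\sigma)]$, where
$$\mu=\frac{\mathbb E_d[x^2-2|\nu|\Omega/9]}p=\frac12+\Big(\frac\sigma2-\frac{4\sqrt\pi}9\Big)\frac{e^{-\sigma^2/4}}{\sqrt\pi\,p}.$$
The function $\mu$ is increasing for $\sigma\ge2$. We have $e^{-\mu}>0.424$ at $\sigma=2.1$ and $e^{-\mu}>0.328$ at $\sigma=2.4$.

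The drifting contribution therefore exceeds $0.029$ on $[2,2.1]$ and is positive on $[2.1,2.4]$. For $\sigma\ge2.4$ it is at least $-C_0p\sigma^2/9>-0.068$. In each range $\Lambda>2/\sigma$.

**Step 3: $\sigma\Lambda$ is strictly increasing on $[1.6,2]$.** The function $j$ depends only on $\sigma t$ and $\nu/\sigma$. In these variables $\sigma$ appears only in the Gaussian weights, so
$$(\sigma\Lambda)'=C_0\,\mathbb E\,\mathcal N[(1-2x^2+2\tau^2)\,j].$$
We bound three contributions to this expectation.

The locked term $\frac32\cos2x\tau$ contributes
$$\frac32\Big[\frac{\mathrm{erf}(\sigma/\sqrt2)}{\sqrt2}+\frac{\sigma e^{-\sigma^2/2}}{\sqrt\pi}\Big]>1.241 .$$

The other locked term contributes at least $-\frac12\mathbb E_l\big[(1-2x^2)_+W(i\eta)+\mathcal N[2\tau^2e^{-2\eta\tau}]\big]$. For $x^2\le1/2$ we have $\eta>0.4988$, so $W(i\eta)<0.617$ and $\mathcal N[2\tau^2e^{-2\eta\tau}]<0.361$. For $1/2<x^2<1$ the latter is at most one. This contribution is therefore at least
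$$-\tfrac12(0.617\cdot0.484+0.361\cdot0.683+0.161)>-0.354 .$$

For drifting nodes, $2x^2-1>0$ and $\mathbb E_d[2x^2-1]=\sigma e^{-\sigma^2/4}/\sqrt\pi<0.476$. Equation (12) gives $I<1.042$. Equations (10) and (11) give $\mathcal N[2\tau^2j]\ge-0.45-\sigma^2/3$. Their contribution is at least
$$-0.496-p\,(0.45+\sigma^2/3)>-0.833 .$$

The sum of the three bounds is positive. Steps 1–3 give a unique root $\sigma_c^\star\in(1.6,2)$.

**Step 4: no oscillatory root for $\sigma\le2$.** We show that $\hat K(iy)\notin[2/\sigma,\infty)$ for $y>0$. Negative $y$ follows by conjugation.

For $1\le a\le3/2$ and all real $s$, we have $a\cos s\ge1-s^2/2$. Equations (10) and (11) therefore give
$$j\ge1-\Big(\frac{9\nu^2}{32}-\frac{(\nu^2-\sigma^2)_+}4\Big)t^2$$
for both kinds of node. Since $\mathbb E(\nu^2-4)_+>1/2$,
$$K\ge K_0:=e^{-9t^2/16}\Big(1-\frac{7t^2}{16}\Big),\qquad K-K_0\le e^{-9t^2/16}\Big(\frac12+\frac{15t^2}{16}\Big).$$

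First let $0<y\le3/2$, and put $s=2y/3$. Dawson's integral $D(s)=\int_0^se^{q^2-s^2}dq$ is at least $se^{-2s^2/3}$ by Jensen's inequality. Also $1+14s^2/11\ge e^{2s^2/3}$ for $s\le1$. Hence
$$\int_0^\infty K_0\sin yt\,dt=\frac43\Big[\Big(\frac{11}{18}+\frac{7s^2}9\Big)D(s)-\frac{7s}{18}\Big]\ge\frac{16y}{81}.$$

Set $T=2\pi/3$. The sine is nonnegative until $t=\pi/y\ge T$, and afterwards $|\sin yt|\le y(t-T)$. Using $t^2\ge T^2+2T(t-T)$ in the exponent gives
$$\int_T^\infty(t-T)(K-K_0)\,dt<0.14<\tfrac{16}{81}.$$
Thus $\mathrm{Im}\,\hat K(iy)=-\int_0^\infty K\sin yt\,dt<0$.

Now let $y\ge3/2$. The term $-\frac12e^{-\gamma t}$ of the locked kernel contributes negatively to $\mathrm{Re}\,\hat K(iy)$. Its constant term contributes
$$\sqrt{\pi/2}\;e^{-2y^2/9}\,\mathbb P(|2y/3-\hat\omega|<\sigma)<0.639 .$$
By Eq. (10), drifting nodes contribute at most $C_0p(1+\sigma^2/9)$. Using $\sigma p\le0.481$ on $(0,1.6]$ and $\sigma p<0.413$ on $[1.6,2]$, we obtain $\sigma\,\mathrm{Re}\,\hat K(iy)<1.99$.

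For $\sigma<\sigma_c^\star$, the argument principle now excludes roots in $\mathrm{Re}\,\lambda\ge0$. For $\sigma>\sigma_c^\star$, the real function $1-\frac\sigma2\hat K(\lambda)$ is negative at $\lambda=0$ and tends to one as $\lambda\to+\infty$. It therefore has a positive root. ∎

### The response to a weak stationary field

We prove Lemma 1. All pointwise bounds below are uniform over regular ergodic measures, so they pass to mixtures.

Let $\ell=\log(1/r)$, and write $O^*(r^a)$ for $O(r^a\ell^b)$ with some fixed $b$. The pair $(w,\nu)$ has a nondegenerate Gaussian density. Frequencies with $|w|+|\nu|>\ell$ are negligible on both sides of the lemma, and by symmetry we take $\nu\ge0$. We repeatedly use that the time derivative of a bounded smooth function has zero mean.

**Step 1: a perturbed phase equation.** Suppose that an angle satisfies $\dot\xi=\delta-c\sin\xi+e$, with $c\ge0$ and $|e|\le\epsilon$. Define
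$$\zeta(\delta,c)=\int_0^\infty e^{i\delta t}\frac{\mathcal J_1(ct)}t\,dt,$$
where $\mathcal J_1$ is the Bessel function. This equals $(\sqrt{c^2-\delta^2}+i\delta)/c$ for $|\delta|\le c$, and $i(\delta-\mathrm{sgn}\,\delta\,\sqrt{\delta^2-c^2})/c$ for $|\delta|>c$. For a Gaussian weight $g$,
$$\int g(\delta)\zeta(\delta,c)\,d\delta=\frac c2\int_0^\infty\!\!\int g(\delta)e^{i\delta t}\,d\delta\,dt+O(c^3). \tag{13}$$

If $|\delta|>c$, then $Z=e^{i\xi}$ satisfies $\dot Z=-\frac c2(Z-\zeta)(Z+1/\zeta)+ieZ$, with $|\zeta|<1$. Averaging the derivative of $\log(1+\zeta Z)$ gives
$$|\langle e^{i\xi}\rangle-\zeta|=O\big(\epsilon\,|\delta^2-c^2|^{-1/2}\big). \tag{14}$$
The case $c=0$ follows by averaging $\dot Z$.

If $|\delta|<c-2\epsilon$, an ergodic measure lies on one of the two arcs where $|\delta-c\sin\xi|\le\epsilon$. On both arcs $c|\cos\xi|\ge\sqrt{(c^2-\delta^2)/2}$. Equation (14) holds on the arc with $\cos\xi>0$.

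Suppose that the other arc is excluded whenever $c-|\delta|$ exceeds a fixed multiple of $\epsilon$, and that $\epsilon\ge r^2$. Then the error in Eq. (14), capped at $2$, has integral $O^*(\epsilon)$ over the frequency ranges used below.

**Step 2: locked nodes with $\nu\le\sigma-\ell^{-6}$.** Here $1/\gamma=O^*(1)$. Apply Step 1 to $\beta$, with $\epsilon=zr$. The arc with $\cos\beta<0$ has positive divergence and is excluded. Hence $y=\beta-\arcsin(\nu/\sigma)=O^*(r)$. With $\xi=\alpha+zy/2$,
$$\dot\xi=w-\kappa r\sin\xi+O^*(r^2),\qquad\dot y=-\gamma y+zh+O^*(r^2).$$

To exclude the arc with $\cos\xi<0$, put $a=w/\kappa+h$ and $b=\sigma\sin\beta-\nu+zw/\kappa$. Then $\dot\alpha=a+zb/2$ and $\dot\beta=za-b$. The function $U=-\int a\,d\alpha+\frac12\int b\,d\beta$ satisfies
$$\dot U=-a^2-b^2/2 .$$
A measure confined to these arcs therefore sits at an equilibrium. On the arc, $|\cos\xi|$ is at least of order $r^{1/2}$, so this equilibrium has $\cos\alpha<0<\cos\beta$. It is a saddle, which regularity forbids.

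Averaging the derivatives of $e^{2i\xi}$ and $ye^{i\xi}$ gives
$$|\langle e^{2i\xi}\rangle|\le\min\Big(1,\frac{\kappa r}{|w|}\Big),\qquad(\gamma-iw)\langle ye^{i\xi}\rangle=\frac{zr}{2i}\big(1-\langle e^{2i\xi}\rangle\big)+O^*(r^2).$$
Since $e^{i\alpha}=e^{i\xi}(1-izy/2)+O^*(r^2)$, we obtain
$$\langle e^{i\alpha}\rangle=\zeta(w,\kappa r)-\frac{z^2r}{4(\gamma-iw)}+\text{error}.$$
The absolute error has $w$-integral $O^*(r^2)$. By Eq. (13), the two main terms give the required contribution of $k_\nu=\kappa-\frac{z^2}2e^{-\gamma t}$.

**Step 3: drifting nodes with $\nu\ge\sigma+\ell^{-6}$.** Use the angle $\vartheta$ defined above, and set
$$\chi_n=\alpha+\tfrac z2(\beta-\vartheta)+n\vartheta,\qquad A(\vartheta)=e^{-iz(\beta-\vartheta)/2}=\sum_nA_ne^{in\vartheta},\qquad\Gamma(\vartheta)=z\Omega/v .$$
Then $e^{i\alpha}=\sum_nA_ne^{i\chi_n}$, and Eq. (6) becomes
$$\dot\vartheta=\Omega+h\Gamma,\qquad\dot\chi_n=\delta_n-r\,\mathrm{Im}(e^{i\chi_n}H_n),$$
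where
$$\delta_n=w+(n-z/2)\Omega,\qquad H_n=Ae^{-in\vartheta}[\kappa+(n-z/2)\Gamma].$$
Let $b_n$ be the uniform average of $H_n$. Evaluating the linear response in Eq. (4) in these coordinates gives
$$e^{iwt}k_\nu(t)=\sum_nA_n\bar b_ne^{i\delta_nt}. \tag{15}$$

The quantity $1/\Omega$ and all fixed-order derivatives of $A,\Gamma$ are $O^*(1)$. The errors below grow polynomially in $n$, so they can be summed against $A_n$.

If $Q(\vartheta)$ has zero uniform average, averaging the derivatives of its primitive and of $e^{i\chi_n}$ times its primitive gives
$$\langle Q\rangle=O^*(r),\qquad\langle e^{i\chi_n}Q\rangle=O^*(|\delta_n|+r). \tag{16}$$

First suppose $|\delta_n|\le r^{1/2}$. Choose a periodic $S$ with $\Omega S'=H_n-b_n$. The angle $\xi=\chi_n+\arg b_n+r\,\mathrm{Im}(e^{i\chi_n}S)$ satisfies
$$\dot\xi=\delta_n-r|b_n|\sin\xi+O^*(r^{3/2}).$$
By Eq. (16), the mean divergence in the coordinates $(\chi_n,\vartheta)$ is $-r|b_n|\langle\cos\xi\rangle+O^*(r^{3/2})$. Regularity thus excludes the arc with $\cos\xi<0$, as Step 1 requires. Hence
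$$\langle e^{i\chi_n}\rangle=e^{-i\arg b_n}\zeta(\delta_n,r|b_n|)+\text{error}, \tag{17}$$
where the absolute error has integral $O^*(r^{3/2})$ over this window.

Now suppose $|\delta_n|>r^{1/2}$. Averaging the derivative of $e^{i\chi_n}$ gives
$$\delta_n\langle e^{i\chi_n}\rangle=\frac{ir}2\big(\langle\bar H_n\rangle-\langle e^{2i\chi_n}H_n\rangle\big).$$
The first average is $\bar b_n+O^*(r)$. In the second, expand $H_n$ in its Fourier series. Each mode $\langle e^{i(2\chi_n+m\vartheta)}\rangle$ is bounded in modulus by
$$\min\Big(1,\frac{(1+|m|)\,O^*(r)}{|2\delta_n+m\Omega|}\Big).$$
The second average therefore has absolute $w$-integral $O^*(r)$. Since $\zeta(\delta,c)=ic/(2\delta)+O(c^3/|\delta|^3)$, Eq. (17) also holds outside the window, with integrated error $O^*(r^{3/2})$.

Summing over $n$ and applying Eqs. (13) and (15) gives the required contribution.

**Step 4: nodes with $|\nu-\sigma|\le\ell^{-6}$.** These contribute $O(r\ell^{-6})$ to the linear term of the lemma. We show that they contribute $O(r/\ell)$ to its left side. Averaging the derivative of $e^{i\alpha}$ gives
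$$|w|\,|\langle e^{i\alpha}\rangle|\le\kappa r+\tfrac z2|\langle\dot\beta e^{i\alpha}\rangle|. \tag{18}$$
We use this together with $|\langle e^{i\alpha}\rangle|\le1$, in three cases.

*Case $\nu\le\sigma-r^{3/4}$.* The phase $\beta$ stays in an arc, so $\langle\dot\beta^2\rangle=z\langle h\dot\beta\rangle$. Thus $\langle|\dot\beta|\rangle\le zr$. Integrating Eq. (18) gives a contribution $O(r\ell\cdot\ell^{-6})$.

*Case $|\nu-\sigma|\le r^{3/4}$.* Here $\dot\beta\ge-O(r^{3/4})$, and Eq. (7) gives $\langle\dot\beta\rangle=O(r^{3/8})$. Thus $\langle|\dot\beta|\rangle=O(r^{3/8})$, and the contribution is $O(r^{9/8}\ell)$.

*Case $\nu\ge\sigma+r^{3/4}$.* Put $\epsilon=r/\Omega^2=O(r^{1/4})$. Then $\dot\beta=v(1+O(\epsilon))$, and one turn of $\beta$ takes time $O(1/\Omega)$. The lifted variable
$$\Xi=\alpha+\frac z2\beta-w\int_0^\beta\frac{d\beta'}{v(\beta')}$$
satisfies $\dot\Xi=\kappa h-zwh/v$. Equation (6) also gives
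$$wh=r\frac d{dt}\cos\alpha+r\sin\alpha\,\Big(\kappa h-\frac z2\dot\beta\Big).$$
Over one turn, the maximum and total variation of $1/v$ are $O(\Omega^{-2})$. Integration by parts therefore bounds the change of $\Xi$ during any part of a turn by
$$O\big(r/\Omega^2+r^2/\Omega^3+r/\Omega\big)=O(\epsilon),$$
uniformly in $w$.

Let $\alpha_k$ be the phase when $\beta=2\pi k$. Then $\alpha_{k+1}=\alpha_k+\phi+O(\epsilon)$, with $\phi=2\pi w/\Omega-\pi z$. Long-run averages of $e^{i\alpha_k}$ are therefore $O(m(w))$, where
$$m(w)=\min\big(1,\ \epsilon/|e^{i\phi}-1|\big).$$
During turn $k$, $e^{i\alpha}$ equals $e^{i\alpha_k}$ times a fixed function of $\beta-2\pi k$, up to $O(\epsilon)$. Integrating against $dt$ and against $d\beta$ gives
$$|\langle e^{i\alpha}\rangle|=O(m),\qquad|\langle\dot\beta e^{i\alpha}\rangle|=O(\Omega m).$$

The function $m$ has period $\Omega$ and mean $O(\epsilon\ell)$. Use the first bound for $|w|\le\Omega$. For $\Omega<|w|\le\ell$, use the second with Eq. (18). This gives
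$$\int_{|w|\le\ell}|\langle e^{i\alpha}\rangle|\,dw=O(r\ell^2/\Omega).$$
Since $\int_\sigma^{\sigma+\ell^{-6}}d\nu/\Omega=O(\ell^{-3})$, the contribution is $O(r/\ell)$.

Steps 2–4 cover all frequencies and prove Lemma 1. ∎
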